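\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{QUE}{Question}
\newcommand\rank{\operatorname{rank}}
\newcommand\rw{\operatorname{rw}}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\diag{\operatorname{diag}}
\newcommand\F{\mathbb F}
\newcommand\LL{\mathbb L}
\newcommand\K{\mathcal K}
\newcommand\tp{^{\mathsf T}}

\begin{document}
\title{A fractional grid theorem for vertex-minors with a quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs of large rank-width contain any fixed circle graph as a vertex-minor, but no polynomial bound is known in this grid theorem. We prove a fractional version with a bound of optimal order. Take many disjoint copies of a graph $G$, and allow arbitrary changes among the copies of each single vertex while taking vertex-minors. We show that if $G$ has rank-width at least $800t^2/\varepsilon^2$ and $d$ is large, then $(1+\varepsilon)d$ copies of $G$ yield $d$ copies of any graph on $t$ vertices. More generally, they yield every graph having $d$ vertices at each of $t$ fixed vertices of $G$, and for this statement the exponent $2$ is best possible.

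This characterizes rank-width by a containment relation, up to a quadratic function. It also shows that every quantum graph state of entanglement width $k$ can be converted by local operations and classical communication into every state of $\Omega(\varepsilon\sqrt k)$ qubits at rate $1/(1+\varepsilon)$.

The proof uses the min-max theorem for non-commutative rank, in which cuts are replaced with assignments of subspaces to the vertices. We prove that such an assignment of small cut-rank is almost constant on every large well-linked set. This fails for matrices over large fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rank-width, due to Oum and Seymour~\cite{OS}, and its linear variant measure how well a graph can be taken apart along cuts of small rank over the binary field. Both are monotone under vertex-minors, and so one would like to explain large width by exhibiting a suitable vertex-minor. Section~\ref{sec:prelim} contains the definitions.

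Exact lists of obstructions can be very long. Jeong, Kwon, and Oum~\cite{JKO} showed that linear rank-width at most $k$ has at least $2^{\Omega(3^k)}$ inequivalent excluded vertex-minors. They asked for an upper bound on their size, which was later given by Kant\'e, Kim, Kwon, and Oum~\cite{KKKO}. If an approximate answer is enough, then the obstructions are simple.

\begin{THM}[Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}]\label{thm:grid}
For every circle graph $H$, all graphs of sufficiently large rank-width have a vertex-minor isomorphic to $H$.
\end{THM}

Choi and Oum~\cite{ChoiOum} recently proved the corresponding theorem for trees and linear rank-width, using Theorem~\ref{thm:grid}. No polynomial bound is known in either theorem. It is not even known whether polynomially many vertices force an edgeless vertex-minor on $t$ vertices; this is a conjecture of Ascoli et al.~\cite{AFFMP}.

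For tree-width, the polynomial grid theorem of Chekuri and Chuzhoy~\cite{CC} was preceded by polynomial theorems for relaxed containment. The theorem of Leighton and Rao~\cite{LR} gives fractional embeddings with small congestion, and Reed and Wood~\cite{RW} showed that tree-width polynomial in $t$ forces a $K_t$-minor in the Cartesian product of the graph with $K_2$. To our knowledge, no such theorem was available for rank-width. There is a linking theorem for one pair of sets~\cite{Oum05}, but in a dense graph a single connection may involve almost all vertices, and different connections can cancel each other.

We prove a fractional theorem for rank-width. A \emph{graph over} a set $V$ is a graph whose vertex set is divided into \emph{fibers} indexed by $V$. For example, the disjoint union $dG$ of $d$ copies of $G$ is a graph over $V(G)$. A \emph{fibered vertex-minor} is obtained by local complementations and vertex deletions, where we may also add isolated vertices and change edges inside a fiber. The following is the main theorem.

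\begin{THM}\label{thm:main}
For every positive integer $t$ and every $0<\varepsilon\le1$, there is an integer $d_0$ with the following property. Every graph $G$ of rank-width at least $800t^2/\varepsilon^2$ has a set $S$ of $t$ vertices such that for all $d\ge d_0$, every graph over $S$ with at most $d$ vertices in each fiber is a fibered vertex-minor of $\lfloor(1+\varepsilon)d\rfloor G$.
\end{THM}

The factor $1+\varepsilon$ cannot be replaced with a number less than $1$, because the cut-rank of a fiber never increases. The dependence on $t$ is also optimal.

\begin{THM}\label{thm:lower}
For each fixed $c\ge1$, there are graphs $G$ of rank-width $\Omega(t^2)$ such that for every set $S$ of $t$ vertices and every $d\ge 1$, some graph over $S$ with $d$ vertices in each fiber is not a fibered vertex-minor of $\lfloor cd\rfloor G$.
\end{THM}

Let us call a graph $H$ with $V(H)\subseteq V(G)$ a \emph{fractional vertex-minor of $G$ with congestion $c$} if $dH$ is a fibered vertex-minor of $\lfloor cd\rfloor G$ for some $d\ge1$. In that case $\rw(H)\le c\rw(G)$, where $\rw$ denotes rank-width. So we obtain a polynomial duality.

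\begin{COR}\label{cor:duality}
Let $h$ be the largest integer such that every graph on $h$ vertices is isomorphic to a fractional vertex-minor of $G$ with congestion $2$. Then
\[h/6-O(1)\le\rw(G)<800(h+1)^2.\]
\end{COR}

Fibered vertex-minors are natural in quantum information. Suppose that each vertex of $G$ is a party holding its qubit in each of many copies of the graph state $\lvert G\rangle$. Then the parties can pass to any fibered vertex-minor by local operations and classical communication (LOCC). Van den Nest, Miyake, D\"ur, and Briegel~\cite{VMDB} proved that a family of states from which all states can be prepared by LOCC must have unbounded entanglement width, and the entanglement width of $\lvert G\rangle$ is the rank-width of $G$~\cite{VDVB}. We obtain a converse for many copies of a graph state.

\begin{COR}\label{cor:quantum}
Let $0<\varepsilon\le1$ and let $G$ have rank-width at least $3200t^2/\varepsilon^2$. Then there are $t$ parties such that for every state $\lvert\phi\rangle$ with one qubit at each of them and every sufficiently large multiple $d$ of $t$, one can convert $\lfloor(1+\varepsilon)d\rfloor$ copies of $\lvert G\rangle$ into $d$ copies of $\lvert\phi\rangle$ by LOCC, exactly and with probability $1$.
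\end{COR}

The closest earlier results are about special graphs and a single copy. Cautr\`es et al.~\cite{CCMPST} showed that some graphs on $O(t^2)$ vertices have every graph on any $t$ of their vertices as a vertex-minor, and Ascoli et al.~\cite{AFFMP} showed that almost all graphs of such an order do. Theorem~\ref{thm:main} assumes nothing but large rank-width. Its price is the use of many copies, and it does not give a polynomial bound in Theorem~\ref{thm:grid} itself. Some relaxation is needed to obtain all graphs, since circle graphs form a proper vertex-minor-closed class of unbounded rank-width.

The central step of the proof concerns an extension of the cut-rank function. We assign a subspace $K_v$ of a fixed vector space to each vertex $v$, and we measure how far $\bigoplus_vK_v$ is from being invariant under the adjacency matrix. In dimension $1$ this is the usual cut-rank. These assignments are the obstructions that the theory of non-commutative rank provides for our problem, and the next theorem rules them out.

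\begin{THM}\label{thm:round}
Let $W$ be a well-linked set of a graph $G$ with $\abs W>4k$. Let $(K_v)_{v\in V(G)}$ be a family of subspaces of a finite-dimensional vector space over the rational function field $\F_2(\tau)$. If this family has cut-rank at most $k$, then all but at most $2k$ of the subspaces $K_w$ with $w\in W$ are equal.
\end{THM}

After the preliminaries in Section~\ref{sec:prelim}, we explain in Section~\ref{sec:calc} how to add, multiply, and invert matrices by taking fibered vertex-minors. Theorem~\ref{thm:round} is proved in Section~\ref{sec:round}. Section~\ref{sec:factor} uses it to factor an arbitrary matrix through a well-linked set. In Section~\ref{sec:number} we prove Theorems~\ref{thm:main} and~\ref{thm:lower} and the corollaries. Section~\ref{sec:final} lists open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $A(G)$ for the adjacency matrix of $G$ over $\F_2$, and $M[X,Y]$ for the submatrix of $M$ with rows $X$ and columns $Y$. A binary matrix is \emph{alternating} if it is symmetric with zero diagonal, that is, if it is an adjacency matrix. If $M$ is alternating, then so is $P\tp MP$. Throughout, $\LL=\F_2(\tau)$.

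\subsection*{Vertex-minors.}
\emph{Local complementation} at $v$ replaces $G$ with the graph $G*v$ in which the adjacency of every two distinct neighbors of $v$ is reversed. A \emph{vertex-minor} is the result of local complementations and vertex deletions. For an edge $uv$, let $G\wedge uv=G*u*v*u$.

For a square matrix $M$ with index set $Z\cup Y$, where $Z\cap Y=\emptyset$ and $M[Z,Z]$ is nonsingular, the \emph{Schur complement} is
\[M/Z=M[Y,Y]-M[Y,Z]\,M[Z,Z]^{-1}M[Z,Y].\]
By the usual description of $G\wedge uv$ (see~\cite{Oum05}), deleting $u$ and $v$ from it gives the graph with adjacency matrix $A(G)/\{u,v\}$.

\subsection*{Rank-width.}
The \emph{cut-rank} of $X\subseteq V(G)$ is $\rho_G(X)=\rank A(G)[X,V(G)\setminus X]$. It is invariant under local complementation~\cite{Oum05}. Consider a tree of maximum degree at most $3$ whose set of leaves is $V(G)$. Each edge of the tree divides $V(G)$ into two sets of equal cut-rank, and the \emph{width} of the tree is the largest of these cut-ranks. The \emph{rank-width} $\rw(G)$ is the least width of such a tree, or $0$ if $\abs{V(G)}\le1$. Allowing only caterpillars gives the \emph{linear rank-width} $\lrw(G)$. There are graphs on $n$ vertices of rank-width $n/3-O(1)$, by a theorem of Lee, Lee, and Oum~\cite{LLO}.

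A set $W\subseteq V(G)$ is \emph{well-linked} if
\[\rho_G(X)\ge\min(\abs{W\cap X},\abs{W\setminus X})\quad\text{for all }X\subseteq V(G).\]

\begin{THM}[Oum and Seymour~\cite{OS}]\label{thm:wl}
Every graph of rank-width larger than $k$ has a well-linked set of size $k$.
\end{THM}

\begin{THM}[Oum~{\cite[Theorem 6.1]{Oum05}}]\label{thm:link}
For disjoint sets $S,T\subseteq V(G)$, there is a vertex-minor $H$ of $G$ with $V(H)=S\cup T$ and
$\rho_H(S)=\min\{\rho_G(X):S\subseteq X\subseteq V(G)\setminus T\}$.
\end{THM}

\subsection*{Fibered vertex-minors.}
Formally, a graph over $V$ is a graph $F$ in which every vertex has a \emph{location} in $V$. For $X\subseteq V$, let $F_X$ be the set of vertices located in $X$. The \emph{fibers} are the sets $F_{\{v\}}$. They may be empty, so a graph over a subset of $V$ is also a graph over $V$. We identify two graphs over $V$ if some isomorphism between them preserves locations. We say that $F'$ is a \emph{fibered vertex-minor} of $F$, and write $F'\preceq F$, if $F'$ is obtained from $F$ by a sequence of the following operations:
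\begin{enumerate}[(i)]
\item adding an isolated vertex to a fiber,
\item adding or removing an edge whose ends lie in the same fiber,
\item local complementation,
\item deleting a vertex.
\end{enumerate}
This relation is transitive and compatible with disjoint unions, which we denote by $\oplus$. If $H$ is a vertex-minor of $G$, then $dH\preceq dG$.

\begin{LEM}\label{lem:mono}
If $F'\preceq F$, then $\rho_{F'}(F'_X)\le\rho_F(F_X)$ for all $X\subseteq V$. If $H$ is a fractional vertex-minor of $G$ with congestion $c$, then $\rw(H)\le c\rw(G)$ and $\lrw(H)\le c\lrw(G)$.
\end{LEM}
\begin{proof}
Operations (i)--(iii) preserve $\rho_F(F_X)$, and (iv) cannot increase it. Hence $dH\preceq\lfloor cd\rfloor G$ implies $\rho_H(X\cap V(H))\le c\rho_G(X)$ for all $X$. Now restrict an optimal tree for $G$ to the leaves in $V(H)$.
\end{proof}

\subsection*{Non-commutative rank.}
We need the following analogue of Hall's theorem. It is a case of the min-max theorem for non-commutative rank; see Fortin and Reutenauer~\cite{FR} and, for the formulation with square matrices $Z_i$, Ivanyos, Qiao, and Subrahmanyam~\cite{IQS}.

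\begin{THM}[\cite{FR,IQS}]\label{thm:nc}
Let $M_0,\ldots,M_\ell$ be $p\times q$ matrices over an infinite field $\F$. Suppose that $\dim\sum_iM_i\mathcal U\ge\dim\mathcal U$ for every subspace $\mathcal U$ of $\F^q$. Then there are $d\ge1$ and $d\times d$ matrices $Z_0,\ldots,Z_\ell$ over $\F$ such that $\sum_iM_i\otimes Z_i$ is injective.
\end{THM}

The references treat $p\times p$ matrices. They show that if $s$ is the maximum of $\dim\mathcal U-\dim\sum_iM_i\mathcal U$, then some $\sum_iM_i\otimes Z_i$ has rank $(p-s)d$. Our hypothesis gives $p\ge q$, and after adding $p-q$ zero columns we have $s=p-q$.

\section{Matrix operations as fibered vertex-minors}\label{sec:calc}

In this section, all matrices are binary, and all their row and column indices have locations in $V$. A matrix is \emph{fiberwise} if each non-zero entry has its row and its column at the same location. We identify a graph over $V$ with its adjacency matrix. A new copy of an index set keeps the locations of the original.

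\begin{LEM}\label{lem:alt}
Let $M$ be a graph over $V$.
\begin{enumerate}
\item If $N$ is fiberwise and alternating, then $M+N\preceq M$.
\item If $M[Z,Z]$ is nonsingular, then $M/Z\preceq M$.
\item If $P$ is fiberwise, then $P\tp MP\preceq M$.
\item If $N$ is a graph over $V$ with the same index set as $M$, then $M+N\preceq M\oplus N$.
\end{enumerate}
\end{LEM}
\begin{proof}
Statement (1) is operation (ii). For (2), we use induction on $\abs Z$. If $Z\ne\emptyset$, then $Z$ contains two adjacent vertices $u,v$. The graph $M/\{u,v\}$ is a vertex-minor of $M$, and $M/Z=(M/\{u,v\})/(Z\setminus\{u,v\})$.

For (3), operations (i) and (ii) turn $M$ into
\[
\begin{pmatrix}M&I&0\\ I&0&P\\ 0&P\tp&0\end{pmatrix}.
\qquad\text{Since}\quad
\begin{pmatrix}M&I\\ I&0\end{pmatrix}^{-1}=\begin{pmatrix}0&I\\ I&M\end{pmatrix},
\]
the Schur complement of the first two blocks is $P\tp MP$. For (4), apply (3) to $M\oplus N$ with $P=\binom II$.
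\end{proof}

For a matrix $M$, not necessarily square, let $B(M)$ be the bipartite graph over $V$ with adjacency matrix $\left(\begin{smallmatrix}0&M\\ M\tp&0\end{smallmatrix}\right)$.

\begin{LEM}\label{lem:bip}
The following hold whenever the index sets match.
\begin{enumerate}
\item If $M$ is alternating, then $B(M)\preceq M\oplus M\oplus M$.
\item If $N,P,Q$ are fiberwise, then $B(PMQ+N)\preceq B(M)$.
\item If $M$ is nonsingular, then $B(M^{-1})\preceq B(M)$.
\item $B(MN)\preceq B(M)\oplus B(N)$.
\item $M+M\tp\preceq B(M)$.
\end{enumerate}
\end{LEM}
\begin{proof}
We use Lemma~\ref{lem:alt}. For (1), the matrix $B(M)$ is the sum of the three matrices $P\tp MP$ with $P=(I\ I)$, $(I\ 0)$, and $(0\ I)$. For (2), apply Lemma~\ref{lem:alt}(3) with the block diagonal matrix having blocks $P\tp$ and $Q$, and then add $B(N)$. For (5), apply Lemma~\ref{lem:alt}(3) with $\binom II$.

If $M_{11}$ is nonsingular, then taking the Schur complement of the vertices of $B(M_{11})$ shows that
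\[
B(M_{22}+M_{21}M_{11}^{-1}M_{12})\preceq B\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix}.
\]
By (i) and (ii), we have $B\left(\begin{smallmatrix}M&I\\ I&0\end{smallmatrix}\right)\preceq B(M)$ and $B\left(\begin{smallmatrix}I&N\\ M&0\end{smallmatrix}\right)\preceq B(M)\oplus B(N)$. This gives (3) and (4).
\end{proof}

\section{Subspace families of small cut-rank are almost constant}\label{sec:round}

Let $G$ be a graph, $V=V(G)$, and $A=A(G)$. Let $U$ be a finite-dimensional vector space over a field of characteristic $2$. The matrix $A$ acts on $U^V$ by $(A\xi)_v=\sum_wA_{vw}\xi_w$. We identify a family $(K_v)_{v\in V}$ of subspaces of $U$ with the subspace $\K=\bigoplus_vK_v$ of $U^V$, and we define its \emph{cut-rank} by
\[\rho_G(\K)=\dim(\K+A\K)-\dim\K.\]
This is the rank of the map $\K\to U^V/\K$ induced by $A$. If $\dim U=1$, then it equals $\rho_G(\{v:K_v\ne0\})$. It does not change when one automorphism of $U$ is applied to all $K_v$.

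\begin{LEM}\label{lem:subquot}
Let $U'$ be a subspace of $U$. Let $\K'=(K_v\cap U')_v$ and $\K''=((K_v+U')/U')_v$ be the induced families in $U'$ and $U/U'$. Then $\rho_G(\K')+\rho_G(\K'')\le\rho_G(\K)$.
\end{LEM}
\begin{proof}
The quotient map $U^V\to(U/U')^V$ sends $\K+A\K$ onto $\K''+A\K''$, and it vanishes on $\K'+A\K'$. Therefore
\[\dim(\K+A\K)\ge\dim(\K'+A\K')+\dim(\K''+A\K'').\]
Subtract $\dim\K=\dim\K'+\dim\K''$.
\end{proof}

Repeated application of Lemma~\ref{lem:subquot} replaces subspaces with their sets of leading coordinates, a device familiar from the study of dimension expanders~\cite{DS}.

\begin{LEM}\label{lem:flag}
Let $0=U_0\subset U_1\subset\cdots\subset U_m=U$ with $\dim U_i=i$, and let $X_i=\{v\in V:K_v\cap U_i\ne K_v\cap U_{i-1}\}$. Then $\sum_{i=1}^m\rho_G(X_i)\le\rho_G(\K)$.
\end{LEM}
\begin{proof}
The family induced in the one-dimensional space $U/U_{m-1}$ has cut-rank $\rho_G(X_m)$. Apply Lemma~\ref{lem:subquot} with $U'=U_{m-1}$ and use induction on $m$.
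\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $U$ be the given vector space over $\LL$. We first make the dimensions equal, then reduce to lines in a plane, and finally pass to the binary field.

\smallskip\noindent(1)
Take any sets $X_1,\ldots,X_m$ as in Lemma~\ref{lem:flag}. As $W$ is well-linked, one of $W\cap X_i$ and $W\setminus X_i$ has at most $\rho_G(X_i)$ elements. Remove this set from $W$ for each $i$. The remaining set $W_0$ satisfies $\abs{W_0}\ge\abs W-k>3k$. Since $\dim K_v=\abs{\{i:v\in X_i\}}$, all $K_w$ with $w\in W_0$ have the same dimension. We may assume that it is neither $0$ nor $\dim U$. It is enough to show that all but at most $k$ of these subspaces are equal.

\smallskip\noindent(2)
Because $\LL$ is infinite, the subspaces $K_w$ with $w\in W_0$ have a common complement $B$. Fix a complement $C$ of $B$. Each such $K_w$ equals $\{c+\Lambda_wc:c\in C\}$ for a linear map $\Lambda_w\colon C\to B$. Again because $\LL$ is infinite, there are a non-zero vector $c\in C$ and a non-zero linear functional $\varphi$ on $B$ such that the scalars $\lambda_w=\varphi(\Lambda_wc)$ satisfy
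\[\lambda_w=\lambda_{w'}\quad\text{if and only if}\quad K_w=K_{w'}\qquad(w,w'\in W_0).\]
Identify $(\LL c+B)/\ker\varphi$ with $\LL^2$ by $ac+b\mapsto(a,\varphi(b))$. Intersecting every $K_v$ with $\LL c+B$ and passing to this quotient gives a family $\mathcal P=(P_v)_{v\in V}$ in $\LL^2$. By Lemma~\ref{lem:subquot}, we have $\rho_G(\mathcal P)\le k$. For $w\in W_0$, the subspace $P_w$ is spanned by $(1,\lambda_w)$.

\smallskip\noindent(3)
Let $\mathcal O$ be the ring of elements of $\LL$ with no pole at $\tau=0$. It is a discrete valuation ring with $\mathcal O/\tau\mathcal O=\F_2$. A \emph{ball} is a set $a+\tau^i\mathcal O$ with $a\in\LL$ and $i\in\mathbb Z$. Its \emph{weight} is the number of $w\in W_0$ for which it contains $\lambda_w$. We claim that every ball has weight at most $k$ or at least $\abs{W_0}-k$.

By applying the automorphism $(p,q)\mapsto(p,\tau^{1-i}(q-ap))$ of $\LL^2$, we may assume that the ball is $\tau\mathcal O$. For each $v\in V$, the module $P_v\cap\mathcal O^2$ is a direct summand of $\mathcal O^2$, because the quotient is torsion-free. So its image $\overline P_v$ in $\F_2^2$ has dimension $\dim P_v$. Choosing bases of these modules, we obtain a matrix $Q$ over $\mathcal O$ whose columns form a basis of $\mathcal P$ and reduce modulo $\tau$ to a basis of $\overline{\mathcal P}=\bigoplus_v\overline P_v$. Reduction does not increase the rank of $(Q\mid AQ)$, and it leaves the binary matrix $A$ unchanged. Hence $\rho_G(\overline{\mathcal P})\le k$.

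By Lemma~\ref{lem:flag} with $U_1$ spanned by $(1,0)$, the set $X=\{v\in V:(1,0)\in\overline P_v\}$ has cut-rank at most $k$. Thus $\abs{W\cap X}\le k$ or $\abs{W\setminus X}\le k$. A vertex $w\in W_0$ lies in $X$ exactly when $\lambda_w\in\tau\mathcal O$. This proves the claim.

\smallskip\noindent(4)
Call a ball \emph{heavy} if its weight is at least $\abs{W_0}-k$, which is more than $2k$. Some ball contains all $\lambda_w$ and is therefore heavy. Every ball $a+\tau^i\mathcal O$ is the union of the two balls $a+\tau^{i+1}\mathcal O$ and $a+\tau^i+\tau^{i+1}\mathcal O$. If it is heavy, then one of these two has weight more than $k$, and is heavy by (3). So there are heavy balls $a+\tau^i\mathcal O$ with $i$ arbitrarily large. For large $i$, such a ball contains at most one of the finitely many values $\lambda_w$. Hence one value is taken at least $\abs{W_0}-k$ times, and the theorem follows from (2).
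\end{proof}

It matters that $A$ is defined over a small field. Let $C=(1/(\lambda_u-\lambda_v))$ be a square Cauchy matrix over a large field, with all $\lambda$ distinct, and use $\left(\begin{smallmatrix}0&C\\ C\tp&0\end{smallmatrix}\right)$ in place of $A$. Every square submatrix of $C$ is nonsingular, so the whole index set is well-linked. Yet the pairwise distinct lines spanned by the vectors $(1,\lambda_v)$ form a family of cut-rank $2$.

\section{Factoring a matrix through a well-linked set}\label{sec:factor}

Throughout this section, $G$ is a graph with $V=V(G)$ and $A=A(G)$, and $W$ is a well-linked set of size $4t^2$. We fix $S\subseteq W$ with $\abs S=t$ and put $R=W\setminus S$. The goal is the following theorem.

\begin{THM}\label{thm:six}
There is a positive integer $d_1$ such that for every positive multiple $d$ of $d_1$, every graph over $S$ with at most $d$ vertices in each fiber is a fibered vertex-minor of $6dG$.
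\end{THM}

For a tuple $X=(X_v)_{v\in V}$ of $d\times d$ matrices, let $A_X$ be the sum of $A\otimes I_d$ and the block diagonal matrix with blocks $X_v$. We regard $A_X$ and its inverse as $V\times V$ arrays of $d\times d$ blocks. Theorem~\ref{thm:six} reduces to a statement about these matrices.

\begin{PROP}\label{prop:factor}
There is a positive integer $d_1$ such that for every positive multiple $d$ of $d_1$, there are tuples $X,X'$ of binary $d\times d$ matrices with the following property. The matrices $A_X$ and $A_{X'}$ are nonsingular, and every binary $td\times td$ matrix equals
\[A_{X'}^{-1}[S,R]\;D\;A_X^{-1}[R,S]\]
for some binary block diagonal matrix $D$ with $d\times d$ blocks $D_r$, $r\in R$.
\end{PROP}

Choosing weights at about $t^2$ intermediate vertices to prescribe a $t\times t$ transfer matrix is a known idea in wireless relaying~\cite{RankovW}, where the two outer matrices are generic. Our task is to make them sufficiently generic when $G$ is arbitrary.

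\begin{proof}[Proof of Theorem~\ref{thm:six} assuming Proposition~\ref{prop:factor}]
The adjacency matrix of $dG$ is $A\otimes I_d$. By Lemma~\ref{lem:bip}(1)--(3), both $B(A_{X'}^{-1}[S,R])$ and $B(D\,A_X^{-1}[R,S])$ are fibered vertex-minors of $3dG$; here we take submatrices by multiplying by fiberwise matrices. By Lemma~\ref{lem:bip}(4) and (5), we have $M+M\tp\preceq6dG$ for every binary matrix $M$ indexed by $S\times\{1,\ldots,d\}$. Every alternating matrix has this form, and smaller fibers are obtained by deleting vertices.
\end{proof}

\subsection{The first factor}

The next lemma is an instance of the rank formula for mixed matrices; see Murota~\cite{Murota}. We include a proof.

\begin{LEM}\label{lem:mds}
There is $x\in\LL^V$ such that $A+\diag(x)$ is nonsingular and every $t$ columns of $E=(A+\diag(x))^{-1}[S,R]$ are linearly independent.
\end{LEM}
\begin{proof}
Regard the $x_v$ as indeterminates and let $M=A+\diag(x)$. Clearly $\det M\ne0$. For $T\subseteq R$ with $\abs T=t$, Jacobi's identity gives
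\[\det(M^{-1}[S,T])=\det M[V\setminus T,V\setminus S]/\det M.\]
As $\LL$ is infinite, it suffices to show that each of these numerators is a non-zero polynomial.

Let $Z=V\setminus(S\cup T)$. Let $a_v$ be the column of $A[S\cup Z,V]$ indexed by $v$, and for $v\in Z$ let $e_v$ be the corresponding unit vector. Put $C_v=\{a_v\}$ for $v\in T$ and $C_v=\{a_v,e_v\}$ for $v\in Z$. For $T'\subseteq T$ and $Z'\subseteq Z$, the union of the sets $C_v$ with $v\in T'\cup Z'$ has rank
\begin{align*}
\abs{Z'}+\rank A[S\cup(Z\setminus Z'),T'\cup Z']
&\ge\abs{Z'}+\rho_G(S\cup(Z\setminus Z'))-\abs{T\setminus T'}\\
&\ge\abs{Z'}+\abs{T'},
\end{align*}
because $S,T\subseteq W$. By Rado's theorem~\cite{Rado}, we can choose linearly independent vectors, one from each $C_v$. Their determinant is the coefficient in $\det M[V\setminus T,V\setminus S]$ of the product of those $x_v$ for which $e_v$ was chosen.
\end{proof}

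\subsection{The second factor}

Let $E$ be an $S\times R$ matrix and let $X$ be a tuple of $d\times d$ matrices, all over one field of characteristic $2$. If $A_X$ is nonsingular with inverse $Y$, we define a block matrix $N(E,X)$ as follows. Its block rows are indexed by $r\in R$, its block columns are indexed by $(i,j)\in S\times S$, and the corresponding block is $E_{ir}Y_{rj}$. We call the pair $(E,X)$ \emph{good} if $A_X$ is nonsingular and the columns of $N(E,X)$ are linearly independent.

\begin{LEM}\label{lem:good}
For the matrix $E$ of Lemma~\ref{lem:mds}, there is a tuple $X$ of square matrices over $\LL$ such that $(E,X)$ is good.
\end{LEM}
\begin{proof}
Let $U=\LL^S$, and for $r\in R$ let $E_r$ be the linear functional $u\mapsto\sum_{i\in S}E_{ir}u(i)$ on $U$. We define linear maps from $U^V$ to $U^{V\setminus S}\oplus\LL^R$. Let
\[M_0\xi=\bigl(((A\xi)_v)_{v\in V\setminus S},\ (E_r(\xi_r))_{r\in R}\bigr).\]
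For $v\in V\setminus S$, let $M_v\xi$ have the entry $\xi_v$ in the coordinate $v$ of $U^{V\setminus S}$, and zero elsewhere.

\smallskip\noindent(1)
We check that these maps satisfy the hypothesis of Theorem~\ref{thm:nc}. Let $\mathcal U$ be a subspace of $U^V$. Put $K_v=\{\xi_v:\xi\in\mathcal U\}$ for $v\notin S$, and $K_v=U$ for $v\in S$. Then $\mathcal U\subseteq\K=\bigoplus_vK_v$. The subspace $J=\sum_{v\notin S}M_v\mathcal U$ equals $\bigoplus_{v\notin S}K_v$ and has dimension $\dim\K-t^2$. Taking $M_0$ modulo $J$ gives a map
\[\mu\colon\K\to(U^V/\K)\oplus\LL^R.\]
We have
\[
\dim(J+M_0\mathcal U)\ge(\dim\K-t^2)+(\dim\mathcal U-\dim\ker\mu)=\dim\mathcal U+\rank\mu-t^2.
\]
So it is enough to prove that $\rank\mu\ge t^2$.

Suppose not. The first component of $\mu$ has rank $\rho_G(\K)$. The rank of the second component is the number of $r\in R$ with $E_r(K_r)\ne0$. So both numbers are at most $t^2-1$. By Theorem~\ref{thm:round}, there is a subspace $K$ with $K_w=K$ for all but at most $2(t^2-1)$ vertices $w\in W$. Hence at least
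\[4t^2-t-3(t^2-1)\ge t\]
vertices $r\in R$ satisfy both $K_r=K$ and $E_r(K)=0$. Let $T$ consist of $t$ of them. The functionals $E_r$ with $r\in T$ are linearly independent and $\dim U=t$, so $K=0$.

Thus $K_v=U$ for $v\in S$ and $K_v=0$ for $v\in T$. Each of the $t$ sets in Lemma~\ref{lem:flag} then contains $S$ and avoids $T$, and so it has cut-rank at least $t$. This gives $\rho_G(\K)\ge t^2$, a contradiction.

\smallskip\noindent(2)
By Theorem~\ref{thm:nc}, the map $M_0\otimes Z_0+\sum_{v\notin S}M_v\otimes Z_v$ is injective for some $d\times d$ matrices over $\LL$. Injectivity is a Zariski open condition and $\LL$ is infinite, so we may take $Z_0$ nonsingular. Multiplying on the right by $I\otimes Z_0^{-1}$, we see that
\[M(X)=M_0\otimes I_d+\sum_{v\notin S}M_v\otimes X_v\]
is injective for some tuple $X$. As $\det A_X$ is a non-zero polynomial in the entries of $X$, we may also assume that $A_X$ has an inverse $Y$.

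Let $(z_{ij})_{i,j\in S}$, with $z_{ij}\in\LL^d$, be in the kernel of $N(E,X)$. Define $\xi\in U^V\otimes\LL^d$ by $\xi_v(i)=\sum_{j\in S}Y_{vj}z_{ij}$. For each $i$, the vector $A_X(\xi_v(i))_{v\in V}$ has the block $z_{ij}$ at $j\in S$ and is zero outside $S$. Moreover
\[\sum_{i\in S}E_{ir}\xi_r(i)=\sum_{i,j\in S}E_{ir}Y_{rj}z_{ij}=0\quad\text{for all }r\in R.\]
Therefore $M(X)\xi=0$. It follows that $\xi=0$, and so all $z_{ij}$ are zero.
\end{proof}

\subsection{Returning to the binary field}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Take $x$, $E$, and $X$ from Lemmas~\ref{lem:mds} and~\ref{lem:good}, where the matrices $X_v$ have order $e$. For all but finitely many $\theta$ in the algebraic closure of $\F_2$, the substitution $\tau=\theta$ is defined on $x$ and $X$, keeps $A+\diag(x)$ nonsingular, and keeps the pair good. So we may assume that $x$, $E=(A+\diag(x))^{-1}[S,R]$, and $X$ are over a finite field $\F=\F_{2^a}$.

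We next make $X$ binary, keeping $E$ fixed. Some maximal minor of $N(E,X)$ is a non-zero rational function of the entries of $X$. Multiplying it by a large power of $\det A_X$, we get a non-zero polynomial $p$ over $\F$ such that $(E,X)$ is good, over any extension of $\F$, whenever $p(X)\ne0$. Choose $b$ coprime to $a$ with $2^b>\deg p$. Then there is a tuple $X$ with entries in $\F_{2^b}$ such that $p(X)\ne0$ in the field $\F\otimes_{\F_2}\F_{2^b}=\F_{2^{ab}}$.

Represent $\F_{2^b}$ by binary $b\times b$ matrices. This representation extends to a homomorphism $\iota$ of $\F$-algebras from $\F\otimes_{\F_2}\F_{2^b}$ to the $b\times b$ matrices over $\F$. Applied entrywise, $\iota$ preserves products of matrices, and hence inverses and left inverses. It sends $A_X$ to $A_{\iota(X)}$ and $N(E,X)$ to $N(E,\iota(X))$. Thus $(E,\iota(X))$ is good over $\F$, and $\iota(X)$ consists of binary matrices of order $be$. A pair stays good when each $X_v$ is replaced with a direct sum of a fixed number of copies of itself.

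Let $d_1=abe$ and let $d$ be a positive multiple of $d_1$. We now have a tuple $X$ of binary $d\times d$ matrices such that $(E,X)$ is good. Let $Y=A_X^{-1}$. Identify $\F_2^d$ with $\F^{d/a}$, and let $\sigma(f)$ be the binary $d\times d$ matrix of multiplication by $f\in\F$. Put $X'_v=\sigma(x_v)$. Then $A_{X'}$ is nonsingular, and the $(i,r)$-block of its inverse is $\sigma(E_{ir})$. It remains to show that the map
\begin{equation}\label{eq:map}
(D_r)_{r\in R}\longmapsto\Bigl(\sum_{r\in R}\sigma(E_{ir})\,D_r\,Y_{rj}\Bigr)_{i,j\in S}
\end{equation}
between tuples of binary $d\times d$ matrices is surjective.

Read each column of a binary $d\times d$ matrix as a vector in $\F^{d/a}$, so that the matrix becomes a $(d/a)\times d$ matrix over $\F$. Left multiplication by $\sigma(f)$ becomes multiplication by the scalar $f$, and right multiplication by a binary matrix is unchanged. If we place the matrices $D_r$ side by side, then \eqref{eq:map} becomes right multiplication by $N(E,X)$. This is surjective because $N(E,X)$ has a left inverse.
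\end{proof}

\section{The number of copies and the exponent}\label{sec:number}

We now lower the factor $6$ to $1+\varepsilon$. Most copies of $G$ will only link $S$ to a larger set $T$. Theorem~\ref{thm:six} is then applied over $T$, where the fibers are much smaller.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil13/\varepsilon\rceil\le14/\varepsilon$ and $k=4m^2t^2$. Then $k<800t^2/\varepsilon^2$, and we prove the conclusion for all graphs $G$ of rank-width larger than $k$. We may replace $G$ with a vertex-minor that is minimal with this property. Oum~\cite{Oum05} proved that there are only finitely many such graphs up to isomorphism. Hence it is enough to find $d_0$ depending on $G$.

By Theorem~\ref{thm:wl}, there is a well-linked set $W$ of size $k$. Choose pairwise disjoint sets $S,T_1,\ldots,T_m\subseteq W$ of size $t$, and let $T=T_1\cup\cdots\cup T_m$. Since $\abs W=4\abs T^2$, Theorem~\ref{thm:six} applies to $T$ and gives an integer $d_1$. Let $e$ be a positive multiple of $d_1$. We claim that every graph $H$ over $S$ with exactly $me$ vertices in each fiber is a fibered vertex-minor of $(m+12)eG$.

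By Theorem~\ref{thm:link}, for each $j$ there is a vertex-minor $G_j$ of $G$ on $S\cup T_j$ such that $A(G_j)[S,T_j]$ is nonsingular. Let $F=eG_1\oplus\cdots\oplus eG_m$, so that $F\preceq meG$. The graph $F$ has $me$ vertices in each fiber over $S$ and $e$ vertices in each fiber over $T$. With respect to the partition $(F_S,F_T)$, write
\[A(F)=\begin{pmatrix}\alpha&\beta\\ \beta\tp&\gamma\end{pmatrix},\]
where $\beta$ is nonsingular. Identify $V(H)$ with $F_S$, and let $\delta$ be the alternating matrix $\beta^{-1}(A(H)+\alpha)(\beta^{-1})\tp$. The matrix $\left(\begin{smallmatrix}\gamma&I\\ I&\delta\end{smallmatrix}\right)$, indexed by $F_T$ and a new copy of $F_T$, is a graph over $T$ with $2e$ vertices in each fiber. By Theorem~\ref{thm:six}, it is a fibered vertex-minor of $12eG$. Pad this graph and $F$ with isolated vertices and add them by Lemma~\ref{lem:alt}(4). We obtain
\[\begin{pmatrix}\alpha&\beta&0\\ \beta\tp&0&I\\ 0&I&\delta\end{pmatrix}\preceq(m+12)eG.\]
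The Schur complement of the last two blocks is $\alpha+\beta\delta\beta\tp=A(H)$. This proves the claim.

Given $d$, let $e$ be the least multiple of $d_1$ with $me\ge d$. Then every graph over $S$ with at most $d$ vertices in each fiber is a fibered vertex-minor of $(m+12)eG$, and
\[(m+12)e\le(1+12/m)d+(m+12)d_1.\]
Since $12/m<\varepsilon$, this is at most $(1+\varepsilon)d$ for all sufficiently large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
For the upper bound, apply Theorem~\ref{thm:main} with $t=h+1$ and $\varepsilon=1$ to the graphs $dH$ with $V(H)=S$. For the lower bound, apply Lemma~\ref{lem:mono} to a graph on $h$ vertices of rank-width $h/3-O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
On graph states, operations (i)--(iv) are performed by preparing a qubit, applying a controlled-$Z$ gate within one party, applying single-qubit Clifford gates, and measuring a qubit followed by Pauli corrections, respectively; see~\cite{HEB}. So each is a deterministic LOCC operation.

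Apply Theorem~\ref{thm:main} with $2t$ in place of $t$, and divide the resulting set into two sets $S$ and $S'$ of size $t$. Consider the graph over $S\cup S'$ that is a matching with $d/t$ edges between the fibers of $s$ and $s'$, for all $s\in S$ and $s'\in S'$. Each of its fibers has $d$ vertices, so its graph state can be obtained from $\lfloor(1+\varepsilon)d\rfloor$ copies of $\lvert G\rangle$. Each edge is a maximally entangled pair of qubits. Every party in $S'$ now prepares $d/t$ copies of $\lvert\phi\rangle$ and uses these pairs to teleport the qubits to the parties in $S$.
\end{proof}

Theorem~\ref{thm:lower} follows by counting fibered vertex-minors.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a graph $F$ over $V$, let
\[L(F)=\{(x,y)\in\F_2^{V(F)}\times\F_2^{V(F)}:y=A(F)x\}.\]
For $z=(x,y)$ and $v\in V$, let $z_v$ be the part of $z$ on the fiber of $v$. We claim that if $F'\preceq F$, then there are linear relations $R_v$, one for each $v\in V$, such that
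\begin{equation}\label{eq:rel}
L(F')=\{z':\text{some }z\in L(F)\text{ satisfies }(z_v,z'_v)\in R_v\text{ for all }v\in V\}.
\end{equation}
Such relations can be composed fiber by fiber, and they include relabelings within fibers. So it is enough to check the four operations. To add an isolated vertex $u$, let $x'_u$ be arbitrary and $y'_u=0$. To change an edge $uw$ in a fiber, add $x_w$ to $y_u$ and $x_u$ to $y_w$. For local complementation at $u$, add $y_u$ to $x_u$, and add $x_w$ to $y_w$ for each neighbor $w$ of $u$. To delete $u$, require $x_u=0$ and forget $y_u$. This proves the claim.

Let $G$ have $n$ vertices. Suppose that for some $S$ of size $t$ and some $d$, all graphs on the vertex set $S\times\{1,\ldots,d\}$ are fibered vertex-minors of $\lfloor cd\rfloor G$. In \eqref{eq:rel}, each $R_v$ is then a subspace of a binary space of dimension at most $2(c+1)d$, and so there are at most $2^{4(c+1)^2d^2}$ choices for it. Since $L(F')$ determines $F'$, we have
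\[4(c+1)^2d^2n\ge\binom{td}{2}\ge d^2\binom t2,\]
that is, $n\ge t(t-1)/(8(c+1)^2)$. Now let $n$ be the largest integer below this bound, and let $G$ be a graph on $n$ vertices of rank-width $n/3-O(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

We have shown that, for every fixed congestion larger than $1$, the rank-width needed to force all graphs over $t$ vertices is of order $t^2$. Our proof gives no good bound on the number $d$ of copies. The main reason is Theorem~\ref{thm:nc}, which replaces scalars with matrices of large order. An integral version would be a full analogue of the theorem of Reed and Wood~\cite{RW}.

\begin{QUE}
Are there a constant $c$ and a polynomial $p$ such that every graph $G$ of rank-width at least $p(t)$ has a set $S$ of $t$ vertices with $H\preceq cG$ for all graphs $H$ on $S$?
\end{QUE}

The proof of Theorem~\ref{thm:lower} counts all graphs over $S$. For graphs of the form $dH$, we know only the linear lower bound in Corollary~\ref{cor:duality}.

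\begin{QUE}
Is rank-width $\Omega(t^2)$ necessary to force every graph on $t$ vertices as a fractional vertex-minor with congestion $2$?
\end{QUE}

\begin{thebibliography}{99}

\bibitem{AFFMP}
R.~Ascoli, B.~Frederickson, S.~Frederickson, C.~McFarland, and L.~Post, \emph{Almost all graphs are vertex-minor universal}, arXiv:2602.09049, 2026.

\bibitem{CCMPST}
M.~Cautr\`es, N.~Claudet, M.~Mhalla, S.~Perdrix, V.~Savin, and S.~Thomass\'e, \emph{Vertex-minor universal graphs for generating entangled quantum subsystems}, Proc. ICALP 2024.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy, \emph{Polynomial bounds for the grid-minor theorem}, J. ACM \textbf{63} (2016), Art.~40.

\bibitem{ChoiOum}
M.~Choi and S.~Oum, \emph{Excluding a forest vertex-minor}, arXiv:2612.13111, 2026.

\bibitem{DS}
Z.~Dvir and A.~Shpilka, \emph{Towards dimension expanders over finite fields}, Combinatorica \textbf{31} (2011), 305--320.

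\bibitem{FR}
M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), Art.~B52f.

\bibitem{GKMW}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan, \emph{The grid theorem for vertex-minors}, J. Combin. Theory Ser. B \textbf{158} (2023), 93--116.

\bibitem{HEB}
M.~Hein, J.~Eisert, and H.~J. Briegel, \emph{Multiparty entanglement in graph states}, Phys. Rev. A \textbf{69} (2004), 062311.

\bibitem{IQS}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593.

\bibitem{JKO}
J.~Jeong, O.~Kwon, and S.~Oum, \emph{Excluded vertex-minors for graphs of linear rank-width at most $k$}, European J. Combin. \textbf{41} (2014), 242--257.

\bibitem{KKKO}
M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and S.~Oum, \emph{Obstructions for matroids of path-width at most $k$ and graphs of linear rank-width at most $k$}, J. Combin. Theory Ser. B \textbf{160} (2023), 15--35.

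\bibitem{LLO}
C.~Lee, J.~Lee, and S.~Oum, \emph{Rank-width of random graphs}, J. Graph Theory \textbf{70} (2012), 339--347.

\bibitem{LR}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM \textbf{46} (1999), 787--832.

\bibitem{Murota}
K.~Murota, \emph{Matrices and matroids for systems analysis}, Springer, Berlin, 2000.

\bibitem{Oum05}
S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.

\bibitem{OS}
S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B \textbf{96} (2006), 514--528.

\bibitem{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{RankovW}
B.~Rankov and A.~Wittneben, \emph{Spectral efficient protocols for half-duplex fading relay channels}, IEEE J. Sel. Areas Commun. \textbf{25} (2007), 379--389.

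\bibitem{RW}
B.~A. Reed and D.~R. Wood, \emph{Polynomial treewidth forces a large grid-like-minor}, European J. Combin. \textbf{33} (2012), 374--379.

\bibitem{VDVB}
M.~Van den Nest, W.~D\"ur, G.~Vidal, and H.~J. Briegel, \emph{Classical simulation versus universality in measurement-based quantum computation}, Phys. Rev. A \textbf{75} (2007), 012337.

\bibitem{VMDB}
M.~Van den Nest, A.~Miyake, W.~D\"ur, and H.~J. Briegel, \emph{Universal resources for measurement-based quantum computation}, Phys. Rev. Lett. \textbf{97} (2006), 150504.

\end{thebibliography}
\end{document}
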